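\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\spn}{span}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XQ}{X_{\mathcal Q}}
\newcommand{\XT}{X_{\mathcal T}}
\newcommand{\YE}{Y_{\mathcal E}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title[Equations for Multiview Tensors and Essential Triples]{Equations for Quadrifocal Tensors, Calibrated Trifocal Tensors, and Compatible Essential Triples}
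\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit set-theoretic equations for three varieties of multiview geometry: the quadrifocal variety, the calibrated trifocal variety, and the variety of compatible essential matrix triples. Each is cut out by equations of degree at most $12$, and in each case $12$ is best possible. The third result solves a problem of Duff, Korotynskiy, Leykin and Pajdla, whose numerically computed multidegrees we also prove. For four cameras with distinct centers, we show that the $600$ known cubics and an explicit open condition already characterize quadrifocal tensors.
\end{abstract}
\maketitle

\section{Introduction}

The relative position of two, three or four pinhole cameras is recorded by a fundamental matrix, a trifocal tensor or a quadrifocal tensor~\cite{HZ}. These arrays are estimated from image data, so one wants to know which arrays come from cameras. Defining equations are known for two cameras, calibrated or not~\cite{Dem}, and for three uncalibrated cameras, described either by a tensor~\cite{AO} or by three fundamental matrices~\cite{DKLP}. The next cases, four uncalibrated cameras and three calibrated ones, are listed as open in~\cite[\S5]{DKLP}. We treat the first in the tensor description and the second in both descriptions.

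Given $3\times4$ matrices $P_i$, rotations $R_i\in\SO_3(\CC)$ and vectors $\mathbf t_i,\mathbf c_i\in\CC^3$, set
\begin{align}
Q(w_1,w_2,w_3,w_4)&=\det\left(P_1^Tw_1,P_2^Tw_2,P_3^Tw_3,P_4^Tw_4\right),\label{eq:defQ}\\
T(w_1,w_2,w_3)&=(w_2^TR_2w_1)(w_3^T\mathbf t_3)-(w_2^T\mathbf t_2)(w_3^TR_3w_1),\label{eq:defT}\\
F_{ij}&=R_i[\mathbf c_j-\mathbf c_i]_\times R_j^T.\label{eq:defE}
\end{align}
Here $w_i\in\CC^3$, and $[\mathbf c]_\times$ is the matrix of the cross product with $\mathbf c$.

\begin{definition}
The \emph{quadrifocal variety} $\XQ\subset\PP^{80}$ and the \emph{calibrated trifocal variety} $\XT\subset\PP^{26}$ are the Zariski closures of the sets of tensors \eqref{eq:defQ} and \eqref{eq:defT}. The variety of \emph{compatible essential triples} $\YE\subset(\PP^8)^{\times3}$ is the closure of the set of triples $(F_{12},F_{23},F_{31})$ from \eqref{eq:defE}, each matrix being taken up to its own scale.
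\end{definition}

\begin{theorem}\label{thm:Q}
The variety $\XQ$ is the zero set of the following equations.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
degree & 3 & 6 & 12\\
equations & \eqref{Q1} & \eqref{Q2} & \eqref{Q3}, \eqref{Q4}\\
\hline
\end{tabular}
\end{center}
It is not the zero set of any equations of degree at most $11$.
\end{theorem}

The equations of degree above $3$ are needed only for degenerate tensors. A \emph{contraction} of a multilinear form is obtained by fixing one argument. An argument is \emph{degenerate} if some nonzero value of it gives the zero contraction, and a form is \emph{concise} if it has no degenerate argument.

\begin{corollary}\label{cor:cubics}
A tensor $Q$ has the form \eqref{eq:defQ} for four cameras of rank $3$ with distinct centers if and only if it satisfies the $600$ cubics \eqref{Q1} and has a concise contraction in each of its four arguments.
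\end{corollary}

The same degree appears in both descriptions of three calibrated cameras.

\begin{theorem}\label{thm:T}
The variety $\XT$ is the zero set of the following equations.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
degree & 9 & 10 & 11 & 12\\
equations & \eqref{T1} & \eqref{T5} & \eqref{T6} & \eqref{T2}, \eqref{T3}, \eqref{T4}\\
\hline
\end{tabular}
\end{center}
It is not the zero set of any equations of degree at most $11$.
\end{theorem}

\begin{theorem}\label{thm:E}
The variety $\YE$ is the zero set of the cubics \eqref{eq:demazure} on each of the three matrices, together with the following equations.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\mathbb Z^3$-degree & $(2,2,2)$ & $(3,3,3)$ & $(4,4,4)$\\
equations & \eqref{E1} & \eqref{E2} & \eqref{E3}\\
\hline
\end{tabular}
\end{center}
Every multihomogeneous system with zero set $\YE$ contains an equation of degree at least $4$ in each matrix. Up to permutation, the nonzero multidegrees of $\YE$ are
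\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $(5,5,1)$ & $(5,4,2)$ & $(5,3,3)$ & $(4,4,3)$\\
$\mdeg_{\YE}(m)$ & 400 & 800 & 960 & 2000\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Here $\mdeg_{\YE}(m)$ counts the points of $\YE$ that satisfy $m_i$ general linear conditions on the $i$-th matrix.

\begin{remark}
Theorem~\ref{thm:E} solves \cite[Problem 2]{DKLP}. All three theorems are set-theoretic: they cover every complex point, but we do not determine the vanishing ideals. No proof relies on a computer.
\end{remark}

\subsection{Outline}
Section~\ref{sec:fund} collects the facts we need about determinants and binary forms. Section~\ref{sec:new} introduces the equations and explains where they come from. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists questions that remain.

\subsection{Previous work}
Shashua and Wolf~\cite{SW} described the slices and contractions of quadrifocal tensors. Oeding~\cite{Oed} found the $600$ cubics and, by computations at random points, determined the ideal of $\XQ$ through degree $8$ and partly in degree $9$. By Theorem~\ref{thm:Q}, those equations do not cut out $\XQ$.

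Oeding also related multifocal tensors to principal minors. The relations among the principal minors of a $4\times4$ matrix are known to have degree $12$, by work of Borodin and Rains~\cite{BR} and of Lin and Sturmfels~\cite{LS}. This is the source of the number $12$ in Theorem~\ref{thm:Q}; Proposition~\ref{prop:binary} below is a closed-form, set-theoretic version of their result. We borrow two further ideas from that subject: factoring Rayleigh differences, as in Al Ahmadieh and Vinzant~\cite{AV}, and transposing a diagonal block across rank-one off-diagonal blocks, as in Hartfiel and Loewy~\cite{HL}.

The variety $\XT$ was studied by Kileel~\cite{Kil}, who computed its degree numerically. Martyushev~\cite{M17} found equations of low degree and characterized the calibrated tensors among real trifocal tensors. In~\cite{M20} he characterized real, consistently scaled essential triples, and named the description of $\XT$ as an open problem. Duff, Korotynskiy, Leykin and Pajdla~\cite{DKLP} gave equations having $\YE$ as a component. They proved the multidegree $400$ and obtained the other three values by numerical monodromy. The factorization of essential matrices that we use is the symmetric $4\times4$ model of Fl\o ystad, Kileel and Ottaviani~\cite{FKO}.

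\section{Fundamentals}\label{sec:fund}

We do not distinguish a projective variety from its affine cone.

Call a multilinear form in $k$ vector arguments \emph{determinantal} if it equals $\det(A_1w_1,\dots,A_kw_k)$ for some linear maps $A_i$ to $\CC^k$. This property survives permuting the arguments, composing them with linear maps, contracting, and multiplying forms in disjoint sets of arguments. If $Q$ is determinantal and $Q(o_1,\dots,o_k)=1$, then in the basis $A_io_i$ we have
\begin{equation}\label{eq:chart}
Q(\xi_1o_1+w_1,\dots,\xi_ko_k+w_k)=\det(\diag\xi+M),
\end{equation}
where row $i$ of $M$ is linear in $w_i$. A \emph{slice} is a bilinear form obtained by fixing all but two arguments.

\begin{proposition}[{\cite[Theorem 1.1]{EH}}]\label{prop:EH}
Suppose a linear space of singular $3\times3$ matrices has no common left or right null vector. Then, after row and column operations, its members are all skew-symmetric or all have a $2\times2$ block of zeros in the same position.
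\end{proposition}

Calibrated cameras are best studied on the conic $w^Tw=0$. For $x,y\in\CC^2$ put
\[
[x,y]=x_0y_1-x_1y_0,\qquad \nu(x)=\left(x_0^2-x_1^2,\ \sqrt{-1}\,(x_0^2+x_1^2),\ 2x_0x_1\right)^T.
\]
Then $\nu(x)^T\nu(y)=-2[x,y]^2$, and $\nu(gx)=\rho(g)\nu(x)$ defines the double cover $\rho:\SL_2\to\SO_3$. We call the degree of a form in a binary variable its \emph{order}, and keep the word \emph{degree} for tensor entries.

A $3\times3$ matrix $F$ is the same as a biquadratic form $\nu(x)^TF\nu(y)$. The matrix $[\mathbf c]_\times$ gives $[x,y][x,dy]$, where $\mathbf c\mapsto d$ is a linear isomorphism onto the traceless $2\times2$ matrices. Hence $\rho(g)[\mathbf c]_\times\rho(h)^T$ gives
\begin{equation}\label{eq:factor}
[x,a_0y]\,[x,a_1y],\qquad \tr(\adj(a_0)\,a_1)=0,
\end{equation}
with $a_0=gh^{-1}$ and $a_1=gdh^{-1}$. Call two matrices satisfying this trace condition \emph{orthogonal}. Orthogonal pairs form an irreducible subvariety of $\PP^3\times\PP^3$, so the forms \eqref{eq:factor} make up the whole closure of the set of essential matrices. By Demazure's theorem~\cite{Dem}, this closure is the zero set of
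\begin{equation}\label{eq:demazure}
\det F=0,\qquad 2FF^TF-\tr(FF^T)F=0.
\end{equation}
In the same way, a trilinear form $T$ is the same as the form $t=T(\nu(x),\nu(y),\nu(z))$ of order $(2,2,2)$. The variety $\XT$ is the closure of the set of forms
\begin{equation}\label{eq:join}
t=a(x,y)^2\,u(z)+v(y)\,b(x,z)^2,
\end{equation}
with $a,b$ bilinear and $u,v$ quadratic.

When working with $t$ we use affine coordinates $x,y,z$ and write subscripts for partial derivatives. Roots at infinity count; for instance, the quadric $1$ is a square. For binary quadrics $p,q$ and a nonzero binary linear form $l$, put
\[
\langle p,q\rangle=p'q'-pq''-p''q,\qquad p*l=p'l-2pl'.
\]
Thus $\langle p,p\rangle$ is the discriminant, and $p*l$ is a linear form. The following facts are checked by moving roots to $0$ and $\infty$:
\begin{equation}\label{eq:binary}
\begin{gathered}
\langle p,l^2\rangle=0\iff l\mid p,\qquad\quad p*(p*l)=\langle p,p\rangle\,l,\\
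p*l=0\iff p\in\CC\,l^2\iff\langle p,lm\rangle=0\text{ for all linear }m.
\end{gathered}
\end{equation}
For forms in several variables, $\langle\,,\rangle$ is taken in $x$. By Gauss's lemma, if a biquadratic form $A(x,y)$ satisfies $A*l=0$ for some nonzero $l$ that is linear in $y$ over $\CC(x)$, then
\begin{equation}\label{eq:gauss}
A=a(x,y)^2\qquad\text{or}\qquad A=w(x)\,\lambda(y)^2.
\end{equation}

\section{New Constraints}\label{sec:new}

Our equations contain auxiliary variables. They are to hold identically in these, so each stands for the finite list of its coefficients.

\subsection{Quadrifocal tensors}
For vectors $p,r,w_3,w_3',w_4,w_4'\in\CC^3$, consider the minor
\[
\Delta(p,r)=Q(p,r,w_3,w_4)\,Q(p,r,w_3',w_4')-Q(p,r,w_3,w_4')\,Q(p,r,w_3',w_4).
\]
Let $\Delta_{pp}$ and $\Delta_{pr}$ be its $3\times3$ matrices of second derivatives. Next, give $\CC^2\otimes\CC^2$ the symmetric form $(x\otimes y\mid x'\otimes y')=[x,x'][y,y']$. For $3\times2$ matrices $L_i$, define an operator $N$ on this space by
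\begin{equation}\label{eq:N}
Q(L_1x_1,L_2x_2,L_3x_3,L_4x_4)=\left(x_1\otimes x_2\mid N(x_3\otimes x_4)\right).
\end{equation}
Let $N^*$ be its adjoint and put $X=NN^*$. For every ordering of the arguments of $Q$, we impose
\begin{align}
\det Q(p,r,\cdot,\cdot)&=0,\tag{Q1}\label{Q1}\\
\det\Delta_{pp}&=0,\tag{Q2}\label{Q2}\\
p_1\Delta\wedge p_2\Delta\wedge p_3\Delta\wedge\det\Delta_{pr}&=0,\tag{Q3}\label{Q3}\\
I\wedge X\wedge X^2\wedge X^3&=0.\tag{Q4}\label{Q4}
\end{align}
The wedge products express linear dependence, of four cubic forms in $p$ and of four $4\times4$ matrices.

\begin{proposition}\label{prop:Qvanish}
Suppose every $\Delta$ is a product of two bilinear forms $s=p^TSr$ and $s'=p^TS'r$. Then \eqref{Q2} and \eqref{Q4} hold, and
\begin{equation}\label{eq:hessian}
\det\Delta_{pr}=4\det(S)\,s'^3\qquad\text{wherever } s=0.
\end{equation}
All of \eqref{Q1}--\eqref{Q4} vanish on $\XQ$.
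\end{proposition}

\begin{proof}
A product of two linear forms in $p$ has singular Hessian, which gives \eqref{Q2}. For \eqref{Q4}, let $w_3,w_3'$ and $w_4,w_4'$ be the columns of $L_3$ and $L_4$. For $Z=x_1\otimes x_2$ we have $(N^*Z\mid N^*Z)=2\Delta(L_1x_1,L_2x_2)$. So the quadratic form $(Z\mid XZ)-2s(Z)s'(Z)$ vanishes on tensors of rank one, and equals $\lambda(Z\mid Z)$ for some $\lambda$. Thus $\rank(X-\lambda I)\le2$, and the minimal polynomial of $X$ has degree at most $3$.

It suffices to prove \eqref{eq:hessian} for invertible $S$, hence for $S=I$. Where $s=0$ we then have $\Delta_{pr}=s'I+r\,p^TS'+S'r\,p^T$, whose eigenvalues are $s',2s',2s'$.

Now let $Q$ be a general tensor \eqref{eq:defQ}. Its slices are restrictions of skew forms of rank $2$, which gives \eqref{Q1}. The three-term Pl\"ucker relation gives $\Delta=\pm ss'$, with $s=\det(P_1^Tp,P_2^Tr,P_3^Tw_3,P_3^Tw_3')$ and $s'$ the analogous form for the fourth camera. In general these are distinct irreducible forms of rank $2$. By \eqref{eq:hessian} both divide $\det\Delta_{pr}$, which gives \eqref{Q3}.
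\end{proof}

Geometrically, $s$ and $s'$ are slices of trifocal tensors. Equation \eqref{Q4} records that $\Delta$ factors, and \eqref{Q3} that the factors are singular.

\subsection{Calibrated trifocal tensors}
Let $T_1,T_2,T_3$ be the matrices of $T(e_k,\cdot,\cdot)$, and let $A\diamond B=\adj(A-B)-\adj A-\adj B$ be the mixed adjugate of~\cite{M20}. Put
\[
\{t,\gamma\}=t_{yz}\gamma-2t_y\gamma_z-2t_z\gamma_y+4t\gamma_{yz},
\]
so that $\{v(y)u(z),\,l(y)m(z)\}=(v*l)(u*m)$. Our first two conditions ask for a nonzero $3\times3$ matrix $M$ and a nonzero form $\gamma(x,y,z)$ of order $(2,1,1)$ with
\begin{gather}
T_1\diamond M=T_2\diamond M=T_3\diamond M=0,\tag{T1}\label{T1}\\
\langle t,\gamma\rangle=\{t,\gamma\}=0.\tag{T2}\label{T2}
\end{gather}
The equations are the maximal minors of a $27\times9$ and a $36\times12$ matrix, both linear in $T$. The other conditions involve the covariants
\begin{gather*}
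D=\langle t,t\rangle,\qquad K=t_yt_z-t\,t_{yz},\qquad J=\langle t_y,t_z\rangle-\langle t,t_{yz}\rangle,\\
G=K_x^2-\tfrac23K(2K_{xx}-J),\qquad R=tG_{yz}-2t_yG_z-2t_zG_y+4t_{yz}G.
\end{gather*}
Here $D$ has order $4$ in $y$ and in $z$, while $K$ and $R$ have orders $4$ and $6$ in $x$. We require:
\begin{gather}
D(\cdot,z)\text{ has a multiple root},\tag{T3}\label{T3}\\
D(\cdot,z)\text{ and }D(\cdot,z')\text{ have a common quadratic factor},\tag{T4}\label{T4}\\
D\text{ divides the sextic }DD_{yz}-D_yD_z,\text{ as forms in }y,\tag{T5}\label{T5}\\
K\text{ divides }R,\text{ as forms in }x,\tag{T6}\label{T6}
\end{gather}
and the same with $y$ and $z$ exchanged.

Condition \eqref{T3} is the vanishing of a discriminant. The other three are to be read as Sylvester rank conditions. Forms $\phi,\psi$ in $x$ of orders $m,n$ share a factor of order $k$ when the forms $x^i\phi$ for $0\le i\le n-k$ and $x^i\psi$ for $0\le i\le m-k$ are linearly dependent. This gives the degrees $3\cdot2+3\cdot2$, $3\cdot2+4$ and $3\cdot2+5$ in Theorem~\ref{thm:T}. All these constructions are transvectants, so the conditions are invariant under separate M\"obius transformations of $x$, $y$ and $z$.

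To see what \eqref{T6} means, take an uncalibrated trifocal tensor
\begin{equation}\label{eq:trifocal}
t=A(x,y)\,u(z)+v(y)\,B(x,z),\qquad u,v\neq0.
\end{equation}
Its fundamental matrices with the first view are $f=vA_y-v'A$ and $g=uB_z-u'B$. Expanding gives $K=fg$ and $J=\langle f,g\rangle$, and therefore
\[
G=\beta f^2+\alpha g^2,\qquad\alpha(y)=\langle f,f\rangle,\quad\beta(z)=\langle g,g\rangle.
\]
With $U=tf_y-t_yf$ and $V=tg_z-t_zg$, we obtain
\begin{gather}
R=2f\,(\beta'U-2\beta U_z)+2g\,(\alpha'V-2\alpha V_y),\label{eq:R}\\
uU_z-u'U=g\,(vf_y-v'f),\qquad vV_y-v'V=f\,(ug_z-u'g).\label{eq:UV}
\end{gather}
So \eqref{T6} follows from Kruppa's calibration conditions $\alpha\in\CC v^2$ and $\beta\in\CC u^2$. Unlike them, it does not mention the epipoles $u$ and $v$.

\begin{proposition}\label{prop:Tvanish}
Conditions \eqref{T1}--\eqref{T6} hold on $\XT$.
\end{proposition}

\begin{proof}
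Take a general form \eqref{eq:join}. In \eqref{T1}, let $M=\mathbf t_2\mathbf t_3^T$. In \eqref{T2}, let $\gamma=ab$ and use \eqref{eq:binary}. We have $D=-4uvr^2$, where $r(y,z)$ is the resultant of $a$ and $b$ in $x$; this gives \eqref{T3}--\eqref{T5}. Finally $f=a(2va_y-v'a)$, so $\alpha=4v^2\operatorname{Res}_x(a,a_y)^2$ is a constant multiple of $v^2$. Likewise $\beta\in\CC u^2$, which gives \eqref{T6}.
\end{proof}

\subsection{Essential triples}
Factor $F_{12},F_{23},F_{31}$ as in \eqref{eq:factor}, with orthogonal pairs $(a_0,a_1)$, $(b_0,b_1)$, $(c_0,c_1)$. Take auxiliary vectors $x,y,z\in\CC^2$ and auxiliary linear forms $\lambda_1,\lambda_2,\lambda_3$ on $2\times2$ matrices. For $\epsilon=0,1$ put
\begin{align*}
\Pi_\epsilon&=\prod\big([x,a_ib_jc_k\,x]+[y,b_jc_ka_i\,y]+[z,c_ka_ib_j\,z]\big),\\
\Theta_\epsilon&=\sum\tr(a_ib_jc_k)\,\lambda_1(a_{1-i})\,\lambda_2(b_{1-j})\,\lambda_3(c_{1-k}),
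\end{align*}
both taken over the four triples $(i,j,k)\in\{0,1\}^3$ with $i+j+k\equiv\epsilon\pmod2$. Our equations are
\begin{align}
\Theta_0\Theta_1&=0,\tag{E1}\label{E1}\\
\Pi_0\Theta_0+\Pi_1\Theta_1&=0,\tag{E2}\label{E2}\\
\Pi_0\Pi_1&=0.\tag{E3}\label{E3}
\end{align}
Equation \eqref{E3} says that some choice of rotations from the three twisted pairs composes to the identity. The other two then make the three baselines coplanar.

These are polynomials in the entries of the $F_{ij}$. Indeed, exchanging $a_0$ and $a_1$ exchanges the two parities, so each left side is symmetric of bidegree $(d,d)$ in $(a_0,a_1)$, with $d=2,3,4$. Such a polynomial is a linear combination of power sums $\phi^d+\psi^d$, where $\phi=\lambda(a_0)\lambda'(a_1)$ and $\psi=\lambda'(a_0)\lambda(a_1)$ for linear forms $\lambda,\lambda'$. Now $\phi+\psi$ is linear and $\phi\psi$ is quadratic in the tensor $a_0\otimes a_1+a_1\otimes a_0$. This tensor is a linear function of $F_{12}$, because $S^2(\CC^2\otimes\CC^2)=(S^2\CC^2\otimes S^2\CC^2)\oplus\CC$ and orthogonality kills the last summand. Newton's identities rewrite each power sum as a form of degree $d$ in $F_{12}$. The same applies to the other two pairs.

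\subsection{Comparison with simpler constraints}
Equations \eqref{Q3} and \eqref{T6} are the least obvious ones. Neither follows from the rest.

\begin{example}
Every contraction of $Q=(w_1\times w_2)^T(w_3\times w_4)$ is determinantal, so \eqref{Q1} holds. Up to symmetry there are two minors $\Delta$, namely
\[
\det(p,r,w_3\times w_3')\det(p,r,w_4\times w_4')\quad\text{and}\quad(p^Tr)\det(p,w_2,w_2')\det(r,w_4,w_4').
\]
Both factor, so \eqref{Q2} and \eqref{Q4} hold. But $p^Tr$ has rank $3$, so \eqref{Q3} fails by \eqref{eq:hessian}.
\end{example}

\begin{example}
The form $t=xy^2+z$ satisfies \eqref{T1}--\eqref{T5}, with $u=v=\gamma=1$ and $D=y^4$. However, $K=2xy$ does not divide $R=-16y$.
\end{example}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Quadrifocal tensors}
We first treat forms in three arguments, and then forms in four binary arguments.

\begin{proposition}\label{prop:three}
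If $Q$ satisfies \eqref{Q1} and \eqref{Q2}, then every contraction $T$ of $Q$ is determinantal. For concise $T$, \eqref{Q1} suffices.
\end{proposition}

\begin{proof}
Suppose two arguments of $T$, say the last two, are degenerate. We may then regard $T$ as a linear map from $\CC^3$ to $2\times2$ matrices. By \eqref{Q2}, the determinant pulls back to a degenerate quadratic form. So the image lies in a tangent hyperplane to the determinant quadric, that is, $T(\cdot,k_2,k_3)=0$ for some nonzero $k_2,k_3\in\CC^2$. Let $E$ be the three-dimensional space obtained from $\CC^2\oplus\CC^2$ by identifying $k_2$ with $k_3$. The wedge product gives
\begin{equation}\label{eq:glue}
(\CC^2\otimes\CC^2)/(k_2\otimes k_3)\cong\textstyle\bigwedge^2E.
\end{equation}
Every linear form on $\bigwedge^2E$ is $\det(e,\cdot,\cdot)$ for a unique $e\in E$. Hence $T$ is determinantal.

Otherwise we may assume that the last two arguments are nondegenerate, and apply Proposition~\ref{prop:EH} to the slices $T(w_1,\cdot,\cdot)$. If they are skew-symmetric, $T$ is determinantal. If not, they have the shape
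\[
\begin{pmatrix}0&0&\alpha_1\\0&0&\alpha_2\\\beta_1&\beta_2&\beta_3\end{pmatrix},
\]
where $\alpha_1,\alpha_2$ are independent linear forms in $w_1$, and so are $\beta_1,\beta_2$. The slices $T(\cdot,\cdot,w_3)$ are singular, so every $\beta_i$ lies in $\spn(\alpha_1,\alpha_2)$. Row and column operations then make the matrix skew-symmetric.
\end{proof}

\begin{proposition}\label{prop:binary}
Let $\KK\supseteq\CC$ be algebraically closed, and let $N$ be an operator on $\KK^2\otimes\KK^2$. If $NN^*$ and $N^*N$ both satisfy \eqref{Q4}, then $q=(x_1\otimes x_2\mid N(x_3\otimes x_4))$ is determinantal over $\KK$.
\end{proposition}

\begin{proof}
Suppose first that $\rank N\le2$, so $q=\sum_{k=1}^2\phi_k(x_1,x_2)\psi_k(x_3,x_4)$. Two bilinear forms have a common zero on $\PP^1\times\PP^1$. We can therefore write $\phi_k=e_1l_{2k}-e_2l_{1k}$ and $\psi_k=e_3l_{4k}-e_4l_{3k}$, with $e_i,l_{ik}$ linear in $x_i$. Laplace expansion gives
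\[
q=-\det\begin{pmatrix}e_1&l_{11}&l_{12}&0\\e_2&l_{21}&l_{22}&0\\0&-l_{32}&l_{31}&e_3\\0&-l_{42}&l_{41}&e_4\end{pmatrix}.
\]

Now let $\rank N\ge3$. Put $W=\KK^2\oplus\KK^2$. Under the wedge pairing, $\bigwedge^2W$ is the orthogonal sum of $\KK^2\otimes\KK^2$ and a hyperbolic plane. By \eqref{Q4}, $\rank(N^*N-\lambda I)\le2$ for some $\lambda$. Hence
\[
\lambda(Z\mid Z)-(NZ\mid NZ)=2s(Z)s'(Z)
\]
for linear forms $s,s'$. The map $\Phi=(N,s,s')$ into $\bigwedge^2W$ multiplies the quadratic form by $\lambda$, and $q=(x_1,0)\wedge(0,x_2)\wedge\Phi(x_3\otimes x_4)$. It remains to write $\Phi(x_3\otimes x_4)$ as $A_3x_3\wedge A_4x_4$.

If $\lambda\ne0$, Witt's theorem extends $\Phi/\sqrt\lambda$ to an isometry of $\bigwedge^2W$. After composing with a reflection of the hyperbolic plane, it has determinant $1$. It is then $\bigwedge^2h$ for some $h\in\SL(W)$, and we are done.

The same argument applies to $NN^*$, so we may assume that $N^*N$ and $NN^*$ both have rank at most $2$. Then $\rank N=3$, and the form is degenerate on $(\ker N)^\perp$. So $\ker N$ is spanned by a tensor of rank one. With $\lambda=0$, the forms $s,s'$ vanish on $\ker N$, and the image of $\Phi$ is an isotropic $3$-space. Exchanging $s$ and $s'$ exchanges the two families of such spaces, so we may assume that the image is $\bigwedge^2E'$ for a hyperplane $E'\subset W$. By \eqref{eq:glue}, $\Phi$ induces an isomorphism $\bigwedge^2E\to\bigwedge^2E'$. Every such isomorphism has the form $\bigwedge^2h$.
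\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By Proposition~\ref{prop:Qvanish}, the equations vanish on $\XQ$. Let $Q\ne0$ satisfy them. We show that $Q$ is determinantal. If $Q$ is reducible as a polynomial, its factors are iterated contractions of $Q$, and Proposition~\ref{prop:three} applies. So let $Q$ be irreducible. By Gauss's lemma, a general slice in any two arguments then has rank exactly $2$.

\emph{Step 1: a matrix with algebraic entries.}
Choose general $o_i\in\CC^3$, scaled so that $Q(o_1,\dots,o_4)=1$. Write $w_i=\xi_io_i+w_i'$, where $w_i'$ ranges over the plane on which $Q$ vanishes when the other arguments are the $o_j$. Let $\KK$ be the algebraic closure of $\CC(w_1',\dots,w_4')$. Apply Proposition~\ref{prop:binary} to the planes spanned by $o_i$ and $w_i'$. By \eqref{eq:chart},
\[
Q=\det(\diag\xi+M),\qquad M\in\KK^{4\times4},\quad M_{ii}=0.
\]
Our aim is to make row $i$ of $M$ linear in $w_i'$. The slice $\xi_i\xi_j-M_{ij}M_{ji}$ has rank $2$, so $M_{ij}M_{ji}=a_{ij}a_{ji}$, where each $a_{ij}$ is a nonzero linear form in $w_i'$.

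Write $\sim$ for equality up to a factor in $\CC^*$. Call a triangle $ijk$ \emph{good} for $M$ if $M_{ij}M_{jk}M_{ki}\sim a_{ij}a_{jk}a_{ki}$; this does not depend on its orientation. By Proposition~\ref{prop:three}, the contraction of $Q$ with the remaining $o_l$ has a representation \eqref{eq:chart} by a $3\times3$ matrix $L$ with linear rows. Unique factorization gives $L_{ij}\sim a_{ij}$. The two cyclic products of $L$ have the same sum and product as those of $M$ on $ijk$. Hence every triangle is good for $M$ or for $M^T$.

After transposing and relabeling, we may assume that $134$ and $234$ are good for $M$. Conjugate $M$ by a diagonal matrix so that $M_{i3}=a_{i3}$ for $i\neq3$. Then $M_{ij}\sim a_{ij}$ whenever $\{i,j\}\ne\{1,2\}$. If a third triangle is good, this holds for all pairs, and $Q$ is determinantal.

\emph{Step 2: the remaining shape.}
We may now assume that exactly $134$ and $234$ are good for $M$, and exactly $123$ and $124$ for $M^T$. Then
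\[
M_{21}\sim a_{12}\,\frac{a_{2k}\,a_{k1}}{a_{1k}\,a_{k2}}\qquad\text{for }k=3,4.
\]
Comparing the two expressions in each group of variables gives linear forms $x_i$ with
\[
a_{13}\sim a_{14}\sim x_1,\quad a_{23}\sim a_{24}\sim x_2,\quad a_{31}\sim a_{32}\sim x_3,\quad a_{41}\sim a_{42}\sim x_4.
\]
For $i=1,2$, divide row $i$ by $x_i$ and multiply column $i$ by $x_i$. We get
\begin{equation}\label{eq:mixed}
Q=\det\begin{pmatrix}\xi_1&y_2&B_{13}&B_{14}\\y_1&\xi_2&B_{23}&B_{24}\\C_{31}x_3x_1&C_{32}x_3x_2&\xi_3&y_3\\C_{41}x_4x_1&C_{42}x_4x_2&y_4&\xi_4\end{pmatrix},
\end{equation}
where $B,C$ have entries in $\CC^*$ and $y_1\sim a_{12}$, $y_2\sim a_{21}$, $y_3\sim a_{34}$, $y_4\sim a_{43}$.

If $x_1\sim y_1$ and $x_2\sim y_2$, then $123$ would be good for $M$. If $x_3\sim y_3$ and $x_4\sim y_4$, then $134$ would be good for $M^T$. After relabeling, we may therefore assume that $(\xi_i,x_i,y_i)$ are coordinates for $w_i$ when $i=1,3$.

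\emph{Step 3: both $B$ and $C$ have rank one.}
Form $\Delta(w_1,w_3)$ with the pairs $o_2,w_2'$ and $o_4,w_4'$, for general $w_2',w_4'$. By the Desnanot--Jacobi identity, $\Delta=\pm ss'$, where $s$ is the minor of \eqref{eq:mixed} omitting row $4$ and column $2$, and $s'$ is the minor omitting row $2$ and column $4$. Both are bilinear in $(w_1,w_3)$, and
\[
s=C_{31}\det(B)\,x_1x_3-(\xi_3,y_3)\adj(B)\,(\xi_1,y_1)^T.
\]
If $\det B\ne0$, then $s$ has rank $3$, and \eqref{Q3} and \eqref{eq:hessian} force $s\mid s'$. But $s'$ contains the term $\xi_1\xi_3$ and does not involve $y_1$. So $\det B=0$.

After conjugating by a constant diagonal matrix, all entries of $B$ equal $1$. With $\sigma_i=\xi_i-y_i$, expansion of \eqref{eq:mixed} gives
\[
Q=(\xi_1\xi_2-y_1y_2)(\xi_3\xi_4-y_3y_4)-(x_3\sigma_4,\,x_4\sigma_3)\,C\,(x_1\sigma_2,\,x_2\sigma_1)^T.
\]
For general $w_2,w_4$ this slice has rank $1+\rank C$, so $\rank C=1$ by \eqref{Q1}. After rescaling the $x_i$, all entries of $C$ equal $1$. The last display is then also the expansion of
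\[
\det\begin{pmatrix}\xi_1&y_1&x_1&x_1\\y_2&\xi_2&x_2&x_2\\x_3&x_3&\xi_3&y_3\\x_4&x_4&y_4&\xi_4\end{pmatrix},
\]
whose $i$-th row is linear in $w_i$. So $Q$ is determinantal.

\emph{The lower bound.}
Consider the tensors that depend only on the first two coordinates of each $w_i$ and have $N=\diag(n_1,\dots,n_4)$ in a fixed orthonormal basis. They form a $\PP^3$. By \eqref{Q4} and Proposition~\ref{prop:binary}, it meets $\XQ$ exactly in the twelve planes $n_i=\pm n_j$. A form of degree less than $12$ that vanishes on $\XQ$ therefore vanishes on the whole $\PP^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubics}]
A determinantal $Q$ has concise contractions in all four arguments exactly when the maps $P_i^T$ are injective with distinct images. This means that the cameras have rank $3$ and distinct centers. So it suffices to show that the stated conditions make $Q$ determinantal.

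General contractions of $Q$ are concise, hence determinantal by Proposition~\ref{prop:three}. Consequently the left and right kernels of the slice $Q(p,r,\cdot,\cdot)$ vary with $p$ and with $r$. The adjugate of this slice has rank one and bidegree $(2,2)$, so it is the product of a column and a row, each bilinear in $(p,r)$. Thus every $\Delta$ factors, and \eqref{Q2} and \eqref{Q4} hold by Proposition~\ref{prop:Qvanish}.

The preceding proof uses \eqref{Q3} only for the shape \eqref{eq:mixed}. There, the contraction with the general vector $o_2$ depends on $w_1$ only through $\xi_1$ and $x_1$, so it is not concise. That shape therefore does not occur.
\end{proof}

\subsection{Calibrated trifocal tensors}
\begin{proof}[Proof of Theorem~\ref{thm:T}]
By Proposition~\ref{prop:Tvanish}, the conditions hold on $\XT$. Let $t\ne0$ satisfy them. We change coordinates and exchange $y$ with $z$ freely. In each of the four cases below we assume that the earlier ones do not apply.

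\emph{Case 1: $t=A(x,y)u(z)$.}
If $u$ is not a square, then $u*$ is invertible, and $\{t,\gamma\}=0$ implies \eqref{eq:gauss}. Either $t=a^2u\in\XT$, or exchanging $y$ and $z$ makes $u$ a square. So let $u=1$. Move the multiple root of $D$ given by \eqref{T3} to $y=\infty$. Writing $A=p_2y^2+p_1y+p_0$, we get $\langle p_2,p_2\rangle=\langle p_2,p_1\rangle=0$. In a suitable coordinate $x$, then, $p_2$ is constant and $p_1$ is affine-linear. Thus $A$ is a polynomial of total degree at most $2$ in $x,y$. A general such polynomial equals $a(x,y)^2+v(y)$, so $t\in\XT$.

\emph{Case 2: $t=v_0(y)+u_0(z)+x\,(v_1(y)+u_1(z))$.}
Differentiating the curve $(1+\varepsilon a)^2(1+\varepsilon u)-(1+\varepsilon v)(1+\varepsilon b)^2$ at $\varepsilon=0$ shows that
\[
\spn(1,x,y,z,xy,xz,y^2,z^2)\subset\XT.
\]
So we are done unless, say, $v_1''\neq0$. Since $D=(v_1+u_1)^2$, condition \eqref{T4} then makes $u_1$ constant. Use \eqref{eq:trifocal} with $u=v=1$. We have
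\[
f=v_0'+xv_1',\qquad g=u_0'\neq0,\qquad\alpha=v_1'^2,\qquad\beta=0.
\]
By \eqref{eq:R}, \eqref{eq:UV} and \eqref{T6}, the form $V=tu_0''-u_0'^2$ vanishes at the root $x=-v_0'/v_1'$ of $f$. Hence $(u_0+c)u_0''=u_0'^2$ for some $c$ independent of $z$. No polynomial $u_0$ of degree $1$ or $2$ satisfies this, a contradiction.

\emph{Case 3: all $t(x,\cdot,\cdot)$ lie in $\Lambda\otimes\Lambda'$, for fixed pencils $\Lambda,\Lambda'$ of binary quadrics.}
We may take $\Lambda=\spn(1,y^k)$ with $k\in\{1,2\}$. Write $t=t_0+y^kt_1$ and $\gamma=\gamma_0+y\gamma_1$. With $*$ acting in $z$,
\[
\{t,\gamma\}=\begin{cases}-2\,t_0*\gamma_1+t_1*\gamma_0-y\,t_1*\gamma_1,&k=1,\\-2\,t_0*\gamma_1+2y\,t_1*\gamma_0,&k=2.\end{cases}
\]
So $t_1(x,\cdot)$ is a square for every $x$, after possibly inverting $y$ when $k=2$. A pencil contains at most two squares up to scale. In a suitable coordinate $z$ we therefore have
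\[
t=p_1(x)\,y^k+p_2(x)\,u(z)+p_3(x),
\]
with $p_1,p_2\ne0$ and $u$ nonconstant.

Thus $D=q(y^k,u(z))$, where $q(\eta,\zeta)$ is the discriminant of $p_1\eta+p_2\zeta+p_3$. By \eqref{T5}, no simple irreducible factor of $D$ involves both variables. The same is true of $q$, since $(y,z)\mapsto(y^k,u(z))$ ramifies only along horizontal and vertical lines. So $q$ is not a smooth conic, and the $p_i$ are linearly dependent.

If the $p_i$ have a common root, moving it to $\infty$ gives Case 2. Otherwise they span a pencil $\spn(l_1^2,l_2^2)$. Then $t=l_1^2q_1+l_2^2q_2$, where $q_1,q_2$ are independent affine functions of $(\eta,\zeta)$ whose product is a nonzero multiple of $q$. Each involves only one variable, so $t$ has the form \eqref{eq:join} with $\{a,b\}=\{l_1,l_2\}$.

\emph{Case 4: all other $t$.}
Bring the matrix $M$ of \eqref{T1} to diagonal form by row and column operations. If $\rank M=3$, the equations give $T_k=0$. If $\rank M=2$, they kill one row and one column of all $T_k$, which is Case 3. So $\rank M=1$, and they kill a $2\times2$ block. This means that $t$ has the form \eqref{eq:trifocal}.

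Since Case 1 is excluded, $f,g\ne0$. If both were products of forms in one variable, we would be in Case 3. So we may assume that $g$ has an irreducible factor $\pi$ involving both $x$ and $z$. We claim that \eqref{eq:trifocal} can be rewritten as
\begin{equation}\label{eq:half}
t=Au+vb^2,\qquad b(x,z)\text{ bilinear and irreducible}.
\end{equation}

Suppose first that $\beta\in\CC u^2$. Write $B=p_2z^2+p_1z+p_0$. If $u=z$, then $g=p_2z^2-p_0$, so $p_2$ and $p_0$ are independent squares. If $u=1$, then $g=2p_2z+p_1$, so $p_2=l^2$ and $p_1=2lm$ with $l,m$ independent. Either way $B$ is congruent to a suitable $b^2$ modulo $u$, and the difference can be moved into $A$.

Suppose next that $\beta\notin\CC u^2$, so $u\beta'-2u'\beta\ne0$. By \eqref{T6}, \eqref{eq:R} and \eqref{eq:UV}, $\pi$ divides both $\beta'U-2\beta U_z$ and $uU_z-u'U$. Hence $\pi$ divides $U$ and $U_z$, so $\pi^2\mid U$. Over the function field of the curve $\pi=0$, the relation $U=0$ says that $t$ and $f$ are proportional quadrics in $y$. Since $vt_y-v't=uf$, the quadric $f$ is an eigenvector of $p\mapsto vp'-v'p$ with nonzero eigenvalue. In a suitable coordinate, therefore, $v=y$ and $f=f(x)$. After moving a term from $A$ to $B$, we have $t=-fu+yB$ and $U=-fB$. So $\pi^2\mid B$, which proves \eqref{eq:half}.

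Now let $\delta$ be the discriminant of $u$, and put $\bar b=u*b$, the twisted partner of $b$. Direct calculation for $u=z$ and $u=1$ shows that $b,\bar b$ are independent over $\CC(x)$, and that
\[
b^2*\bar b=\kappa b,\qquad\bar b^2=\delta b^2-\kappa u
\]
for a nonzero quadric $\kappa(x)$. Put $\bar A=\delta A+\kappa v$, so that $\delta t=\bar Au+v\bar b^2$. Write $\gamma=\gamma_1b+\gamma_2\bar b$, with $\gamma_i$ linear in $y$ over $\CC(x)$. The equation $\{t,\gamma\}=0$ becomes
\[
A*\gamma_1=0,\qquad\bar A*\gamma_2=0.
\]

Suppose $\gamma_1\ne0$. By \eqref{eq:gauss}, we are done unless $A=w(x)\lambda(y)^2$. If also $\gamma_2\ne0$, we may similarly assume $\bar A=\bar w(x)\bar\lambda(y)^2$; when $\delta=0$ this is automatic. Here $\lambda,\bar\lambda$ are independent, because $f\ne0$ makes $A,\bar A$ independent over $\CC(x)$. In either case there is a constant value of $y$ at which $\gamma_2$ vanishes and $\lambda$ does not. At this value $\gamma=l(x)b$ with $l\ne0$ linear, and $\langle t,\gamma\rangle=0$ gives $\langle w,lb\rangle=0$ for all $z$. By \eqref{eq:binary}, $w\in\CC l^2$. So $A$ is a square and $t\in\XT$.

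Suppose finally that $\gamma_1=0$. If $\delta\ne0$, we apply the previous paragraph to $\delta t=\bar Au+v\bar b^2$. If $\delta=0$, then $v*\gamma_2=0$, so we may take $u=v=1$, and $\gamma$ depends only on $x$. From $\langle t_z,\gamma\rangle=0$ and $t_z=2bb_z$ we get $\gamma\in\CC b_z^2$. Then $\langle t,\gamma\rangle=0$ says that the linear form $b_z(x)$ divides $t$. Moving its root to $\infty$ gives Case 2.

\emph{The lower bound.}
Consider the $\PP^8$ of forms $t=A(x,y)$. Such a form has total degree at most $2$ exactly when its curve in $\PP^1\times\PP^1$ is singular at $(\infty,\infty)$. By the argument of Case 1, this $\PP^8$ meets $\XT$ precisely in the singular curves. A general pencil of $(2,2)$-curves is a Lefschetz pencil of genus one with $8$ base points, so by Euler characteristic it has $4+8=12$ singular members. A form of degree less than $12$ that vanishes on $\XT$ therefore vanishes on the whole $\PP^8$.
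\end{proof}

\subsection{Essential triples}
Let $H\subset(\PP^3)^{\times3}$ be the set of triples $(a,b,c)$ of $2\times2$ matrices such that $abc$, $bca$ and $cab$ are all scalar, possibly zero. (Compare the Hilbert scheme of the diagonal in $(\PP^1)^{\times3}$ studied in~\cite{CS}.) Let $\mathcal B$ be the $(\PP^2)^{\times3}$-bundle over $H$ whose points are three orthogonal pairs with $(a_0,b_0,c_0)\in H$. Let $\widetilde Y\subset\mathcal B$ be defined by $\tr(a_1b_1c_1)=0$.

\begin{proposition}\label{prop:cover}
The variety $\widetilde Y$ is irreducible, and \eqref{eq:factor} defines a surjective birational morphism $\widetilde Y\to\YE$.
\end{proposition}

\begin{proof}
We first show that the invertible triples are dense in $H$. If $ab\ne0$, the conditions on $(ab)c$ and $c(ab)$ make $c$ proportional to $\adj(ab)$. Such a point is a limit of invertible triples. By cyclic symmetry, only the case $ab=bc=ca=0$ remains. There we move the kernel of $a$ while keeping its image. This stays in $H$ and makes $ab\ne0$. So $H$ is irreducible of dimension $6$, and $\mathcal B$ is irreducible of dimension $12$.

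The function $\tr(a_1b_1c_1)$ vanishes on no whole fiber of $\mathcal B$. Otherwise, fixing an invertible $b_1$, we would get two $3$-dimensional spaces of $2\times2$ matrices that annihilate each other under the trace pairing. Hence the part of $\widetilde Y$ over noninvertible triples has dimension at most $10$, whereas every component of $\widetilde Y$ has dimension $11$.

An invertible triple has the form $(g_1g_2^{-1},g_2g_3^{-1},g_3g_1^{-1})$. Over it,
\[
(a_1,b_1,c_1)=(g_1d_1g_2^{-1},\,g_2d_2g_3^{-1},\,g_3d_3g_1^{-1})
\]
with $d_i$ traceless. On traceless matrices, $\tr(d_1d_2d_3)$ is a nonzero alternating form, that is, a $3\times3$ determinant. So $\widetilde Y$ is irreducible and generically reduced.

A general dependent triple $d_1,d_2,d_3$ can be rescaled to have sum zero, and then consists of the differences of three camera centers. Thus the image of the projective variety $\widetilde Y$ is $\YE$. At a general point, no product of one, two or three distinct $d_i$ is scalar. So no other ordering of the factors lies in $\widetilde Y$, and the map is birational.
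\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Equations \eqref{E1}--\eqref{E3} are the homogeneous parts, in the auxiliary variables, of
\begin{equation}\label{eq:norm}
(\Pi_0+\Theta_1)(\Pi_1+\Theta_0)=0.
\end{equation}
On $\mathcal B$ we have $\Pi_0=0$. We also have $\tr(a_1b_0c_0)=\tr(a_0b_1c_0)=\tr(a_0b_0c_1)=0$, since over invertible triples these are the orthogonality conditions. Hence
\begin{equation}\label{eq:theta}
\Theta_1=\tr(a_1b_1c_1)\,\lambda_1(a_0)\lambda_2(b_0)\lambda_3(c_0)\qquad\text{on }\mathcal B.
\end{equation}
So \eqref{eq:norm} holds on $\YE$.

Conversely, take a triple that satisfies \eqref{eq:demazure} and \eqref{eq:norm}. Then $\Pi_\epsilon=\Theta_{1-\epsilon}=0$ for some $\epsilon$, so one factor of $\Pi_\epsilon$ vanishes identically. After reordering the pairs, we may assume that it is the factor indexed by $(0,0,0)$, and that $\Theta_1=0$. The first condition says that $(a_0,b_0,c_0)\in H$. By \eqref{eq:theta}, the second says that we have a point of $\widetilde Y$. So the triple lies in $\YE$.

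\emph{The lower bound.}
Fix a nonzero $e\in\CC^2$. Consider the triples with biquadratic forms
\[
[x,e]^2\,v(y),\qquad[y,b_0z]\,[y,b_1z],\qquad u(z)\,[x,e]^2,
\]
where $u,v$ are arbitrary binary quadrics and $b_0,b_1$ are orthogonal. Let $y_0,y_1$ and $z_0,z_1$ be the roots of $v$ and $u$. The other factors are $a_i=e\,[y_i,\cdot\,]$ and $c_k=z_k\,[e,\cdot\,]$. Thus $c_ka_i=0$, and $a_ib_jc_k=[y_i,b_jz_k]\,e\,[e,\cdot\,]$ is nilpotent. By Proposition~\ref{prop:cover}, the triple lies in $\YE$ exactly when
\[
\prod_{i,j,k}[y_i,b_jz_k]=0.
\]
Start from a general triple of this family and move $v$, or $b_1$, or $u$ along a general line. This moves one matrix along a line, which meets $\YE$ in four distinct points. So an equation of $\YE$ with degree less than $4$ in some matrix vanishes on the whole family, which is not contained in $\YE$.

\emph{The multidegree.}
In $(\PP^3)^{\times6}$, let $q_1,q_2,q_3$ be the hyperplane classes of $a_0,b_0,c_0$, and let $p_1,p_2,p_3$ be those of $a_1,b_1,c_1$. Intersect $H$ with general linear spaces of dimensions $(0,0,3)$, $(0,1,2)$ and $(1,1,1)$. The first two conditions confine $c=\adj(ab)$ to a point, a line and a quadric surface, respectively. By symmetry,
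\[
[H]=\sum_iq_i^3+\sum_{i\ne j}q_i^2q_j+2q_1q_2q_3.
\]
The orthogonality conditions and the pulled-back hyperplanes both have class $q_i+p_i$. So $\mdeg_{\YE}(m)$ is the coefficient of $\prod_iq_i^3p_i^3$ in
\[
[H]\,(p_1+p_2+p_3)\prod_i(q_i+p_i)^{m_i+1}.
\]
This vanishes if some $m_i>5$. For the four remaining patterns with $m_1+m_2+m_3=11$ it equals
\begin{align*}
(5,5,1):&\quad 20\cdot20=400,\\
(5,4,2):&\quad 20\cdot10+20\cdot10\cdot3=800,\\
(5,3,3):&\quad 2\,(20\cdot6\cdot4)=960,\\
(4,4,3):&\quad 2\,(10\cdot10\cdot4)+2\,(10\cdot10\cdot6)=2000.\qedhere
\end{align*}
\end{proof}

\section{Open Problems}\label{sec:open}

Each of the three vanishing ideals needs a generator of degree at least $12$.

\begin{problem}
Are the ideals of $\XQ$, $\XT$ and $\YE$ generated in degree at most $12$?
\end{problem}

Among the bifocal, trifocal and quadrifocal tensors of calibrated or uncalibrated cameras, one case is left.

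\begin{problem}
Find set-theoretic equations for the quadrifocal tensors of four calibrated cameras.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AO} C.~Aholt and L.~Oeding, \emph{The ideal of the trifocal variety}, Math. Comp. \textbf{83} (2014).
\bibitem{AV} A.~Al Ahmadieh and C.~Vinzant, \emph{Determinantal representations and the image of the principal minor map}, arXiv:2205.05267.
\bibitem{BR} A.~Borodin and E.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005).
\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010).
\bibitem{Dem} M.~Demazure, \emph{Sur deux probl\`emes de reconstruction}, INRIA Report 882, 1988.
\bibitem{DKLP} T.~Duff, V.~Korotynskiy, A.~Leykin, and T.~Pajdla, \emph{Multiprojective geometry of compatible triples of fundamental and essential matrices}, arXiv:2602.23450.
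\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988).
\bibitem{FKO} G.~Fl\o ystad, J.~Kileel, and G.~Ottaviani, \emph{The Chow form of the essential variety in computer vision}, J. Symbolic Comput. \textbf{86} (2018).
\bibitem{HL} D.~J. Hartfiel and R.~Loewy, \emph{On matrices having equal corresponding principal minors}, Linear Algebra Appl. \textbf{58} (1984).
\bibitem{HZ} R.~Hartley and A.~Zisserman, \emph{Multiple view geometry in computer vision}, 2nd ed., Cambridge University Press, 2004.
\bibitem{Kil} J.~Kileel, \emph{Minimal problems for the calibrated trifocal variety}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017).
\bibitem{LS} S.~Lin and B.~Sturmfels, \emph{Polynomial relations among principal minors of a $4\times4$-matrix}, J. Algebra \textbf{322} (2009).
\bibitem{M17} E.~V. Martyushev, \emph{On some properties of calibrated trifocal tensors}, J. Math. Imaging Vision \textbf{58} (2017).
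\bibitem{M20} E.~V. Martyushev, \emph{Necessary and sufficient polynomial constraints on compatible triplets of essential matrices}, Int. J. Comput. Vis. \textbf{128} (2020).
\bibitem{Oed} L.~Oeding, \emph{The quadrifocal variety}, Linear Algebra Appl. \textbf{512} (2017).
\bibitem{SW} A.~Shashua and L.~Wolf, \emph{On the structure and properties of the quadrifocal tensor}, European Conference on Computer Vision, 2000, 710--724.
\end{thebibliography}

\end{document}
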